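\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Milnor and Tjurina numbers]{An Elementary Proof of the Sharp Bound
for the Quotient of Milnor and Tjurina Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ma--Zuo bound for the quotient of the
(generalized) Milnor number by the Tjurina number of an isolated hypersurface
singularity, in every dimension and characteristic. We raise $n+1$ generators
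of the Tjurina ideal to a large power and estimate the resulting colength from
both sides by linear algebra. One inequality then gives both the bound in
positive characteristic and the strict bound in characteristic zero, the latter
with an explicit gap. We also include a short verification that the constant
is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, let $R=K[[x_1,\dots,x_n]]$ with $n\geq2$, and let $\m$ be
the maximal ideal of $R$. We write $\lambda$ for dimension over $K$. A series
$f\in\m^2$ has a \emph{Jacobian ideal} $j(f)=(\partial_1f,\dots,\partial_nf)$
and a \emph{Tjurina ideal} $tj(f)=(f)+j(f)$. Their colengths
\[
 \mu(f)=\lambda(R/j(f)),\qquad \tau(f)=\lambda(R/tj(f))
\]
are the \emph{Milnor number} and the \emph{Tjurina number}. We call $f$ an
\emph{isolated hypersurface singularity} when $\tau(f)$ is finite.

Over $\mathbb C$, the smallest value $\mu/\tau=1$ characterizes
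quasihomogeneous singularities, by a theorem of K.~Saito \cite{Sai}. In the
other direction, Y.~Liu \cite{Liu} deduced $\mu/\tau\leq n$ from the
Brian\c{c}on--Skoda theorem. A.~Dimca and G.-M.~Greuel \cite{DG} asked whether
$\mu/\tau<4/3$ for plane curves. P.~Almir\'on \cite{Alm} proved this and
conjectured $\mu/\tau<3/2$ for surfaces, an inequality implied by Durfee's
conjecture on the geometric genus.

In positive characteristic an isolated singularity may have $\mu(f)=\infty$.
Following A.~Hefez, J.~H.~O.~Rodrigues and R.~Salom\~ao \cite{HRS}, one uses
instead the \emph{generalized Milnor number}
\[
 \mu(\OO_f)=e(tj(f)),\qquad\text{where}\quad
 e(I)=\lim_{k\to\infty}\frac{n!\,\lambda(R/I^k)}{k^n}.
\]
H.~Ma and H.~Zuo found the optimal bound in all dimensions. Put
\[
 \HH_s(n)=\sum_{i=0}^{\lfloor s\rfloor}\frac{(-1)^i}{n!}\binom ni(s-i)^n,
 \qquad c_n=\HH_{\frac{n+1}2}(n)-\HH_{\frac{n-1}2}(n),
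\]
so that $1/c_2=4/3$ and $1/c_3=3/2$.

\begin{theorem}[{\cite[Theorem 1.4]{MZ}}]\label{main}
Let $f\in R$ be an isolated hypersurface singularity. Then
\[
 \frac{\mu(\OO_f)}{\tau(f)}\leq\frac1{c_n}\quad\text{if }\chr K>0,
 \qquad\qquad
 \frac{\mu(f)}{\tau(f)}<\frac1{c_n}\quad\text{if }\chr K=0.
\]
\end{theorem}

The proof in \cite{MZ} identifies $\tau$ with a Hilbert--Kunz multiplicity and
applies a lower bound of Miller and Taylor for $s$-multiplicity. A second
computation with $s$-multiplicities gives a criterion for strictness. The
singularity is then reduced modulo a prime by means of finite determinacy,
semicontinuity of $\mu$ and $\tau$, and an integral equation spread out over a
finitely generated ring.

The purpose of this paper is to replace these steps by two elementary
estimates. Write $tj(f)=(g_1,\dots,g_n,h)$, where the generators are
polynomials and $h$ is integral over $J=(g_1,\dots,g_n)$. For infinitely many
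$q$, \emph{whatever the characteristic of $K$}, we show that
\begin{equation}\label{sandwich}
 \bigl(c_n-o(1)\bigr)\,q^n\lambda(R/J)\ \leq\
 \lambda\bigl(R/(g_1^q,\dots,g_n^q,h^q)\bigr)\ \leq\ q^n\tau(f).
\end{equation}
The left inequality is the rank--nullity theorem. The right one comes from an
explicit spanning set in characteristic $p$. It passes to characteristic zero
because the rank of a matrix cannot increase modulo $p$. This inequality
involves neither derivatives nor integral dependence, so none of that structure
has to survive the reduction. In characteristic zero the chain rule places
$h^q$ in a higher power of $J$, and the same count gives a constant larger than
$c_n$.

The idea of bounding $\mu/\tau$ through Frobenius powers and volumes in a cube
is due to Ma and Zuo. The volume method goes back to Watanabe and Yoshida
\cite{WY}. In positive characteristic, our Theorem~\ref{key} is a special case
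of an estimate of Aberbach and Enescu \cite[Theorem 3.2]{AE}, and the right
half of \eqref{sandwich} is the easy half of Kunz's length formula \cite{Kun}.
Powers of fixed generators in characteristic zero are discussed by Brenner, Li
and Miller \cite{BLM}. A rank estimate like Lemma~\ref{lower} is applied to
semihomogeneous Milnor algebras in \cite[Lemma 2.8]{HYYZ}. We assume none of
these results. Our contribution is to prove \eqref{sandwich} directly over $K$,
after which Theorem~\ref{main} needs only textbook commutative algebra.

Section~\ref{tools} contains the two estimates. Sections~\ref{charp}
and~\ref{char0} deduce the two halves of Theorem~\ref{main}.
Section~\ref{sharp}, which is not needed for that proof, shows that $1/c_n$ is
optimal.

\section{Parameter ideals, volumes, and powers of generators}\label{tools}

In this section $K$ is perfect, of any characteristic. Throughout the paper, a
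power of an ideal with exponent $\leq0$ is $R$.

\subsection{Parameter ideals and volumes}

A \emph{parameter ideal} is an $\m$-primary ideal $J=(g_1,\dots,g_n)$. Since
$R$ is Cohen--Macaulay, the $g_i$ form a regular sequence. Thus $J^k/J^{k+1}$
is free over $R/J$ on the monomials $g^\alpha$ with $|\alpha|=k$
\cite[Theorems 16.2 and 17.4]{Mat}. It follows that $e(J)=\lambda(R/J)$ and,
as $R$ is complete, that
\begin{equation}\label{free}
 R\text{ is free of rank }\lambda(R/J)\text{ over the power series ring }
 K[[g_1,\dots,g_n]].
\end{equation}

For $\theta>0$ put
\[
 V_n(\theta)=\vol\Bigl\{t\in[0,1]^n \Bigm|
 \frac{n-\theta}2\leq t_1+\dots+t_n\leq\frac{n+\theta}2\Bigr\}.
\]
This function is strictly increasing on $(0,n]$. In the simplex
$\{t\geq0,\ \sum t_j\leq s\}$, the part where $i$ prescribed coordinates exceed
$1$ has volume $\max(s-i,0)^n/n!$. By inclusion--exclusion, $\HH_s(n)$ is the
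volume of $\{t\in[0,1]^n\mid\sum t_j\leq s\}$. Hence $V_n(1)=c_n$.

For integers $q\geq1$, $b\geq0$ and $a$, put
\[
 \Delta_q=\{0,\dots,q-1\}^n,\qquad
 W_q(a,b)=\#\{\alpha\in\Delta_q\mid a\leq|\alpha|<a+b\}.
\]
The number $W_q(a,b)/q^n$ is the total volume of the corresponding small cubes
$(\alpha+[0,1)^n)/q$. Therefore, as $q\to\infty$,
\begin{equation}\label{limit}
 \frac{W_q(a,b)}{q^n}\longrightarrow V_n(\theta)
 \qquad\text{if}\quad \frac aq\to\frac{n-\theta}2
 \quad\text{and}\quad \frac bq\to\theta .
\end{equation}

\subsection{Powers of generators}

We start with the lower estimate.

\begin{lemma}\label{lower}
Let $J=(g_1,\dots,g_n)$ be a parameter ideal and let $u\in J^b$, where
$b\geq0$. For all integers $q\geq1$ and $a$,
\[
 \lambda\bigl(R/(g_1^q,\dots,g_n^q,u)\bigr)\geq W_q(a,b)\,\lambda(R/J).
\]
\end{lemma}

\begin{proof}
Let $B=R/(g_1^q,\dots,g_n^q)$, and let $\{w_j\}$ be a basis of the free module
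in \eqref{free}. The elements $g^\alpha w_j$ with $\alpha\in\Delta_q$ form a
$K$-basis of $B$, and those with $|\alpha|\geq k$ span $J^kB$. Multiplication
by $u$ maps $J^aB$ into $J^{a+b}B$. By rank--nullity,
\[
 \lambda(B/uB)=\lambda\bigl(\ker(u\colon B\to B)\bigr)
 \geq\lambda(J^aB)-\lambda(J^{a+b}B)=W_q(a,b)\,\lambda(R/J).\qedhere
\]
\end{proof}

The upper estimate is the only step that uses the Frobenius map.

\begin{lemma}\label{upper}
Let $h_1,\dots,h_m$ be polynomials generating an $\m$-primary ideal of $R$ of
colength $\tau$. There is a prime $p$ such that, for every power $q$ of $p$,
\[
 \lambda\bigl(R/(h_1^q,\dots,h_m^q)\bigr)\leq q^n\tau .
\]
\end{lemma}

\begin{proof}
Suppose first that $\chr K=p>0$. Let $b_1,\dots,b_\tau\in R$ span
$R/(h_1,\dots,h_m)$. Since $K$ is perfect, every element of $R$ has the form
$\sum_{\alpha\in\Delta_q}x^\alpha u_\alpha^q$ with $u_\alpha\in R$. Since the
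$q$-th power map is additive, each $u_\alpha^q$ is a $K$-linear combination of
the $b_j^q$ modulo $(h_1^q,\dots,h_m^q)$. So the $q^n\tau$ elements
$x^\alpha b_j^q$ span the quotient.

Now suppose that $\chr K=0$. Let $A\subset K$ be the ring generated by the
coefficients of the $h_i$. For a homomorphism from $A$ to a field $k$, put
\[
 D_k(q,N)=\dim_k k[[x]]\big/\bigl((h_1^q,\dots,h_m^q)+(x)^N\bigr).
\]
This is the dimension of the cokernel, over $k$, of a finite matrix $M_{q,N}$
with entries in $A$. Its columns list the coefficients in degrees $<N$ of the
polynomials $x^\beta h_i^q$ with $|\beta|<N$. A minor that vanishes in $K$ also
vanishes in $k$, so $D_K(q,N)\leq D_k(q,N)$ for all $q$ and $N$.

Choose a nonzero minor $\delta$ of $M_{1,\tau+1}$ of largest size, and let $k$
be the quotient of $A[1/\delta]$ by a maximal ideal. This field is finitely
generated as a ring, hence finite, hence perfect. Let $p$ be its
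characteristic. In a local algebra of length $\tau$, the $\tau$-th power of
the maximal ideal is zero. This fact and the choice of $\delta$ give
\[
 D_k(1,\tau+1)=D_K(1,\tau+1)=\tau .
\]
The same fact now gives $(x)^\tau\subseteq(h_1,\dots,h_m)+(x)^{\tau+1}$ in
$k[[x]]$. By Nakayama's lemma, $(x)^\tau\subseteq(h_1,\dots,h_m)$, so the $h_i$
generate an ideal of colength $\tau$ in $k[[x]]$ too. The first paragraph,
applied over $k$, yields
\[
 D_K(q,N)\leq D_k(q,N)\leq q^n\tau
\]
for every power $q$ of $p$ and every $N$. For fixed $q$ and large $N$, the left
side is the required colength.
\end{proof}

Comparing the two estimates gives the inequality behind both halves of
Theorem~\ref{main}.

\begin{theorem}\label{key}
Let $J=(g_1,\dots,g_n)$ be a parameter ideal and let $h\in\m$. Suppose that
there are a real number $\theta>0$ and an integer $c$ such that
\begin{equation}\label{growth}
 h^q\in J^{\lceil\theta q\rceil-c}\qquad\text{for all }q\geq0 .
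\end{equation}
Then $\lambda(R/(J,h))\geq V_n(\theta)\,\lambda(R/J)$.
\end{theorem}

\begin{proof}
Replace each $g_i$ by a polynomial congruent to it modulo $\m J$, and $h$ by a
polynomial congruent to it modulo $J^{\lceil\theta\rceil}$. This is possible
because both ideals contain a power of $\m$. The ideals $J$ and $(J,h)$ are
unchanged, by Nakayama's lemma. Condition \eqref{growth} still holds, by the
binomial theorem.

Let $q$ be a large power of the prime that Lemma~\ref{upper} provides for
$g_1,\dots,g_n,h$. Put $a=\lfloor(n-\theta)q/2\rfloor$ and
$b=\lceil\theta q\rceil-c$. Lemmas~\ref{lower} and~\ref{upper} give
\[
 W_q(a,b)\,\lambda(R/J)\leq\lambda\bigl(R/(g_1^q,\dots,g_n^q,h^q)\bigr)
 \leq q^n\lambda(R/(J,h)).
\]
Divide by $q^n$ and apply \eqref{limit}.
\end{proof}

\section{Generalized Milnor number and Tjurina number in positive
characteristic}\label{charp}

We need a special case of the existence of minimal reductions, due to Northcott
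and Rees \cite{NR}. We recall the usual argument.

\begin{lemma}\label{reduction}
Let $K$ be infinite and let $I$ be an $\m$-primary ideal generated by $n+1$
elements. Then $I=(J,h)$ for an element $h$ and a parameter ideal $J$ such
that, for some $r$, we have $I^q\subseteq J^{q-r}$ for all $q\geq0$.
\end{lemma}

\begin{proof}
There are $\binom{r+n}{n}$ monomials of degree $r$ in the generators, while
$\lambda(I^r/I^{r+1})=O(r^{n-1})$. So for some $r\geq1$, a nonzero form of
degree $r$ over $K$, evaluated at the generators, lies in $I^{r+1}$. As $K$ is
infinite, an invertible linear change gives generators $g_1,\dots,g_n,h$ for
which the coefficient of $h^r$ in this form is nonzero. With
$J=(g_1,\dots,g_n)$ we get $I^r=JI^{r-1}+I^{r+1}$, and so $I^r=JI^{r-1}$ by
Nakayama's lemma. Hence $I^q=J^{q-r}I^r$ for $q\geq r$. In particular, $J$ is
$\m$-primary.
\end{proof}

\begin{theorem}\label{thm-p}
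If $\chr K>0$ and $f\in R$ is an isolated hypersurface singularity, then
$\mu(\OO_f)/\tau(f)\leq1/c_n$.
\end{theorem}

\begin{proof}
Extending $K$ does not change the colengths of the powers of $I=tj(f)$, so we
may assume that $K$ is algebraically closed. Write $I=(J,h)$ as in
Lemma~\ref{reduction}. The inclusions $J^q\subseteq I^q\subseteq J^{q-r}$ show
that $\mu(\OO_f)=e(I)=e(J)=\lambda(R/J)$. They also give \eqref{growth} with
$\theta=1$. By Theorem~\ref{key}, $\tau(f)\geq c_n\,\mu(\OO_f)$.
\end{proof}

\section{Milnor number and Tjurina number in characteristic zero}\label{char0}

In this section $\chr K=0$. An element $h$ is \emph{integral} over an ideal
$\mathfrak a$ if $h^r+a_1h^{r-1}+\dots+a_r=0$ for some $r\geq1$ and
$a_i\in\mathfrak a^i$. Induction on $q$ then gives $h^q\in\mathfrak a^{q-r}$
for all $q\geq0$. By the valuative criterion \cite[Theorem 6.8.3]{HS}, $h$ is
integral over $\mathfrak a$ provided that $h\in\mathfrak aV$ for every discrete
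valuation ring $V$ dominating $R$. The following consequence is classical; see
\cite[Section 7.1]{HS}.

\begin{lemma}\label{chain}
Every $f\in\m$ is integral over $\m\,j(f)$.
\end{lemma}

\begin{proof}
Let $V$ be a discrete valuation ring dominating $R$, with valuation $v$. By
Cohen's structure theorem, its completion is $F[[t]]$ for a field
$F\supseteq K$. The local homomorphism $R\to F[[t]]$ is a substitution
$x_i\mapsto x_i(t)\in tF[[t]]$. In characteristic zero, the operator
$t\frac{d}{dt}$ preserves the order of a series without constant term. The
chain rule therefore gives
\[
 v(f)=v\Bigl(\sum_i t\,x_i'(t)\,(\partial_if)(x(t))\Bigr)
 \geq v(\m)+v(j(f)).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-0}
Let $f\in R$ be an isolated hypersurface singularity. Then $\m^N\subseteq j(f)$
for some $N\geq1$, and for every such $N$,
\[
 \frac{\mu(f)}{\tau(f)}\leq\frac1{V_n(1+1/N)}<\frac1{c_n}.
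\]
\end{theorem}

\begin{proof}
Put $J=j(f)$. By Lemma~\ref{chain}, there is an $r$ such that
$f^q\in(\m J)^{q-r}$ for all $q\geq0$. So $J$ has the same radical as $tj(f)$,
and is a parameter ideal. If $\m^N\subseteq J$, then
\[
 f^q\in J^{\,q-r+\lfloor(q-r)/N\rfloor}\subseteq
 J^{\lceil(1+1/N)q\rceil-2r-1}\qquad\text{for all }q\geq0 .
\]
Theorem~\ref{key} gives $\tau(f)\geq V_n(1+1/N)\,\mu(f)$. Finally,
$V_n(1+1/N)>V_n(1)=c_n$ because $1<1+1/N\leq n$.
\end{proof}

Theorems~\ref{thm-p} and~\ref{thm-0} together prove Theorem~\ref{main}.

\begin{remark}
One may always take $N=\mu(f)$. For plane curves,
$V_2(\theta)=1-(1-\theta/2)^2$ on $(0,2]$, and Theorem~\ref{thm-0} reads
$\mu-\tau\leq\frac14(1-\frac1N)^2\mu$.
\end{remark}

\section{The Tjurina number of a deformation of
$x_1^{d+1}+\dots+x_n^{d+1}$}\label{sharp}

Ma and Zuo obtain the optimality of $1/c_n$ from general deformations of Fermat
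polynomials \cite[Theorem 5.3]{MZ}. It is quicker to use the explicit family
\[
 f_d=x_1^{d+1}+\dots+x_n^{d+1}+\ell^{d+2},\qquad \ell=x_1+\dots+x_n .
\]
Hu, Yau, Yu and Zuo \cite{HYYZ}, who credit the case $n=3$ to Eriksson, compute
its Tjurina number over $\mathbb C$ exactly. We follow their method, but need
only an upper bound.

Let $C=K[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d)$, graded by degree. In
characteristic zero, Stanley's strong Lefschetz theorem \cite{Sta} says that
$\ell^b\colon C_i\to C_{i+b}$ is injective if $2i+b\leq n(d-1)$ and surjective
if $2i+b\geq n(d-1)$.

\begin{proposition}
If $\chr K=0$, then $\mu(f_d)/\tau(f_d)\to1/c_n$ as $d\to\infty$. Likewise,
$\mu(\OO_{f_d})/\tau(f_d)\to1/c_n$ if each $f_d$ is taken over a field whose
characteristic is sufficiently large in terms of $n$ and $d$.
\end{proposition}

\begin{proof}
Put $b=d+2$ and $a=\lceil(n(d-1)-b)/2\rceil$. The ideal $tj(f_d)$ contains
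\[
 \partial_if_d=(d+1)x_i^d+(d+2)\ell^{d+1}
 \qquad\text{and}\qquad
 \sum_ix_i\partial_if_d-(d+1)f_d=\ell^{b}.
\]
When $d+1\neq0$ in $K$, its ideal of lowest-degree forms thus contains
$x_1^d,\dots,x_n^d$ and $\ell^b$. Hence $\tau(f_d)\leq\lambda(C/\ell^bC)$, and
$f_d$ is isolated. In characteristic zero, Stanley's theorem gives
\[
 \lambda(C/\ell^bC)=\sum_{i\in\mathbb Z,\ i<a}
 \bigl(\lambda(C_{i+b})-\lambda(C_i)\bigr)=W_d(a,b).
\]
The left side is the corank of an integer matrix, so it has the same value in
all sufficiently large characteristics. By \eqref{limit},
$W_d(a,b)/d^n\to c_n$.

On the other hand, $j(f_d)\subseteq tj(f_d)\subseteq\m^d$ and $e(\m^d)=d^n$.
So $\mu(\OO_{f_d})\geq d^n$, and in characteristic zero
$\mu(f_d)=e(j(f_d))\geq d^n$. Both quotients therefore have lower limit at
least $1/c_n$, and Theorem~\ref{main} bounds them above by $1/c_n$.
\end{proof}

\end{document}
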